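\documentclass[aps,prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Crystalline order on exponentially large scales in a two-dimensional quadrupolar Bose system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo simulations predict that two-dimensional bosons with quadrupolar repulsion freeze into a triangular solid.
Here we prove that at large dimensionless density $nr_0^2$ the exact ground state is a defect-free triangular crystal over $\exp[c(nr_0^2)^{3/4}]$ lattice periods, with Lindemann ratio $O((nr_0^2)^{-3/8})$.
No lattice is built into the wave function, and the bounds are uniform in the particle number $N$.
In the thermodynamic limit the fraction of defects is exponentially small, and the power $3/4$ in the exponent is optimal.
The structure factor has an exponentially high peak, while the condensate fraction and the roton energy are exponentially small.
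A sample of $N$ particles is free of defects with high probability once $nr_0^2\ge C(\ln N)^{4/3}$.
Order at infinite distance and the position of the transition are not established.
\end{abstract}
\maketitle

Strong repulsion is expected to turn a quantum fluid into a solid.
For planar Bose systems the evidence comes from quantum Monte Carlo calculations, such as those for dipoles~\cite{dipoles}.
Rigorous work has concentrated on classical particles.
The triangular lattice minimizes the energy for certain well-shaped potentials~\cite{Theil} and, by a recent result, for all completely monotone ones~\cite{CK,OAI}.
For Coulomb systems, bounds on the number of defects in terms of the excess energy have been announced~\cite{MS}.
Order that survives thermal fluctuations has been proved in models whose definition already contains a lattice or a tiling~\cite{models}.

Quadrupolar interactions are realized by excitons in semiconductor trilayers~\cite{Slobodkin,Yu}, whose phases are still being mapped numerically~\cite{Zimmerman}.
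For the pure $1/r^5$ model, Astrakharchik, Kurbakov, Sychev, Fedorov, and Lozovik~\cite{AKSFL} located a gas-solid transition at $nr_0^2=2.10(7)$, together with a strong depletion of the condensate and a deep roton.
They simulated up to $1156$ particles and described the solid with a guiding function that ties each particle to a site.
Such a calculation compares two candidate states and does not exclude others, for example a solid with vacancies or a hexatic.
Classical stability does not decide the question either.
Zero-point motion supplies an extensive excess energy, which could pay for a defect density that is only algebraically small.

Here we prove crystalline order in the exact ground state on exponentially large scales.
The idea is to subtract the zero-point energy exactly, including all anharmonic terms.
We show that a smoothly weighted crystalline patch has at least the energy of a perfect quantum crystal, up to an error that does not grow with the patch.
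A defect then gains only a small amount of energy per octave of distance, and this gain stays below its core energy up to exponentially large distances.
To our knowledge, no result of this kind has been published for quantum particles in the plane with a rotation-invariant power-law interaction.

The Hamiltonian of $N$ bosons with mass $m$ and quadrupole moment $Q$ is
\begin{equation}
\mathcal H=-\frac{\hbar^2}{2m}\sum_i\Delta_i+\frac{Q^2}{\epsilon}\sum_{i<j}\frac1{|{\bf r}_i-{\bf r}_j|^5}.
\end{equation}
Let $n$ be the density and $r_0=(mQ^2/\hbar^2\epsilon)^{1/3}$.
With lengths in units of $n^{-1/2}$ and energies in units of $Q^2n^{5/2}/\epsilon$, it becomes
\begin{equation}
H=-\frac{h^2}2\sum_i\Delta_i+U,\qquad U=\frac12\sum_{i\ne j}V(x_i-x_j),\qquad V(x)=|x|^{-5},\qquad h=(nr_0^2)^{-3/4}.
\end{equation}
Let $\Lambda$ be the triangular lattice of unit density.
Its period is $b=(4/3)^{1/4}$, its shortest reciprocal vectors have length $k_L=2\pi b$, and its energy per particle is $A_0=\frac12\sum_{q\in\Lambda\setminus0}V(q)$.
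We place $N=L^2$ particles on the commensurate torus $\mathbb R^2/L\Lambda$.
Configurations are extended periodically, interactions include all images, and sums and integrals are per period.
The ground state $\psi$ is unique and positive.
Its energy $E$ is also the minimum over wave functions without permutation symmetry.

To define defects, let $e_1,\dots,e_6$ be the shortest vectors of $\Lambda$ and put
\begin{equation}
\mu_i=\min_{O,\,j_1,\dots,j_6}\max\Big\{\max_l|x_{j_l}-x_i-Oe_l|,\ \max_{j\ne i,j_1,\dots,j_6}\big(\tfrac32b-|x_j-x_i|\big)\Big\}.
\end{equation}
Here $O$ is a rotation and $j_1,\dots,j_6$ are distinct particles other than $i$.
As a function of all coordinates, $\mu_i$ is Lipschitz with $|\nabla\mu_i|\le2$.
If $\mu_i<\delta$, the particle is \emph{regular} and has six well-defined neighbors.
Otherwise it is a \emph{defect}.
The number of defects is $N_{\rm def}$.

Let $K_r$ be the lattice hexagon with $r$ shells.
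If there is no defect within distance $3r$ of particle $1$, the particles around it can be labeled $y_a$, $a\in K_r\cap\Lambda$, so that neighbors correspond to neighbors (see below).
The Lindemann ratio on this scale is
\begin{equation}
\gamma_r^2=\min\Big\{1,\ \min_{O,z}\frac{\sum_{a\in K_r\cap\Lambda}|y_a-Oa-z|^2}{b^2\,\#(K_r\cap\Lambda)}\Big\}.
\end{equation}
If there is such a defect, we set $\gamma_r=1$.
The structure factor is $S(k)=\langle|\sum_ie^{ik\cdot x_i}|^2\rangle/N$, and $n_0/n$ is the fraction of particles with zero momentum.

\medskip
\noindent{\bf Theorem.} \emph{For every sufficiently small $\delta$ there are positive constants $c_*,c,C,h_0,N_0$ such that the following holds for $h\le h_0$ and $N=L^2\ge N_0$. Put}
\begin{equation}
\xi=\min\big\{\sqrt N,\ e^{c_*/h}\big\}.
\end{equation}
\begin{enumerate}
\item[(a)] $e^{-C/h}\le\langle N_{\rm def}\rangle/N\le Ch/\xi^2$.
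\item[(b)] \emph{For $1\le r\le c\xi$ we have $\langle\gamma_r^2\rangle\le Ch$. The probability of a defect within distance $3r$ of a given particle is at most $Chr^2/\xi^2$.}
\item[(c)] \emph{The sum of $S(k)$ over the ring $\big||k|-k_L\big|\le C/\xi$ is at least $cN$. Some $k_*$ in this ring has $S(k_*)\ge c\xi$.}
\item[(d)] $n_0/n\le C/\xi^2$.
\item[(e)] \emph{The lowest excitation with momentum $k_*$ has energy at most $Ch^2/\xi$, which is $C\hbar^2n/m\xi$ in the original units.}
\end{enumerate}

In the proof, $c$ and $C$ denote positive constants independent of $N$, $h$, and $c_*$.
We fix, in this order, $\delta$, a small strain $\eta$, a large length $R$, then $c_*$, and finally $h_0$ and $N_0$.

We start with the geometry of a configuration.
Let $D$ be a set of $M$ \emph{marked} particles with
\begin{equation}\label{mark}
\mu_i>\delta/2\quad(i\in D),\qquad \mu_i<\delta\quad(i\notin D).
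\end{equation}
Let $d(x)$ be the distance to $D$, with $d=\infty$ if $D$ is empty.
An unmarked particle is farther than $b-\delta$ from all others.
Two of its consecutive neighbors, if unmarked, are neighbors of each other.
Thus, away from $D$, six nearly equilateral triangles meet at each particle.

Fix a particle $x$ and an integer $\ell\le d(x)/3$.
Continuing triangle by triangle over the simply connected set $K_{2\ell}$ gives a piecewise affine local homeomorphism $y$ with $y(0)=x$.
It sends sites to particles and satisfies $\dist(\nabla y,SO(2))\le C\delta$.
By John's theorem~\cite{John68}, a local homeomorphism of a disk of radius $r$ with local stretches in $[s_-,s_+]$ covers a disk of radius $s_-r$, and it is bi-Lipschitz with these constants on the concentric disk of radius $s_-r/s_+$.
Hence $y$ is $(1+C\delta)$-bi-Lipschitz on $K_\ell$.
The set $y(K_\ell)$ covers the disk of radius $0.9\ell$ about $x$, and its only particles are the images of sites.
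We call $y$ on $K_\ell$ a \emph{chart}.
It follows that having a particle within distance $2$ is an open and closed property of points of $\{d>100\}$.
Each component of this set is therefore either tiled by triangles or empty.

Within a chart, the potential energy can be arranged into nonnegative terms.
We resum long bonds over triangles and add an area term, in the spirit of Refs.~\cite{Theil,FT}.
For the bond from $a$ to $a+q$, put $F(t)=\nabla y(a+tq)$, $\bar F=\int_0^1F\,dt$, and
\begin{equation}\label{B}
B=V(\bar Fq)-V(q)-V'(|q|)\int_0^1\big(|F(t)q|-|q|\big)\,dt .
\end{equation}
Then $B\ge0$, because $V$ is convex and decreasing in the distance and $|\bar Fq|\le\int|Fq|\,dt$.
Inversion about the midpoint of a bond exchanges up and down triangles, so each kind contains half of the bond.
(A segment along an edge is shared equally.)
Consequently the translates of a bond spend a total $t$-length $|T|=1/2$ in each triangle $T$.
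With the classical pressure $P=5A_0/2$, define
\begin{equation}
W(F)=\frac12\sum_{q\ne0}V'(|q|)(|Fq|-|q|)+P(\det F-1)+\frac12\sum_{|q|=b}\big[V(Fq)-V(q)-V'(b)(|Fq|-b)\big].
\end{equation}
For a periodic displacement $u$ of $\Lambda$ with small gradient, the area term sums to zero, and
\begin{equation}\label{ident}
U=NA_0+\sum_T|T|\,W(F_T)+{\sum}'B .
\end{equation}
Here $F_T=I+\nabla u_T$, and the prime restricts the sum to bonds with $|q|>b$.

The function $W$ is invariant under $F\to OF$.
For symmetric $F-I$ with eigenvalues $s\pm t$, hexagonal symmetry gives to second order
\begin{equation}
W=\big(\tfrac52A_0+15A_1\big)s^2+\tfrac{15}4(2A_1-A_0)t^2,\qquad A_1=3b^{-5}.
\end{equation}
Shell $l$ has $6l$ sites at distance at least $\sqrt3\,lb/2$, so $A_0/A_1\le1+(2/\sqrt3)^5\sum_{l\ge2}l^{-4}<1.2$.
Therefore, near $SO(2)$,
\begin{equation}\label{coer}
W(F)\ge c\dist^2(F,SO(2)).
\end{equation}

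We next extend Eq.~(\ref{ident}) to arbitrary configurations as an inequality.
Write $d_i=d(x_i)$, and call a bond \emph{short} if $|q|\le\min(d_i,d_j)/4$ at its ends.
Let $Y$ be the set of points with $d\ge21R^2$ that have no particle within distance $2$.

\medskip
\noindent{\bf Lemma 1.} \emph{If $R$ is large and Eq.~(\ref{mark}) holds, then}
\begin{equation}\label{classical}
U\ge NA_0+cM+P|Y|+\sum_T|T|\,W(F_T)+{\sum}'B,
\end{equation}
\emph{where the sums run over the triangles and short bonds all of whose vertices have $d\ge21R^2$.}
\medskip

\emph{Proof.}
Here constants do not depend on $R$, and $o(M)$ is a term bounded by $\varepsilon(R)M$ with $\varepsilon(R)\to0$ as $R\to\infty$.
Take the function that is $0$ for $d\le4R$, is $\pi/2$ for $d\ge4R^2$, and is linear in $\ln d$ in between.
Mollify it over radius $R$, call the result $\varphi$, and put $\theta=\cos\varphi$ and $\bar\theta=\sin\varphi$.
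Let $\kappa=1/(d\ln R)$ where $R\le d\le20R^2$, and $\kappa=0$ elsewhere.
Within distance $d(x)/2$ of $x$, the derivatives of $\theta$ and $\bar\theta$ of order $l=1,\dots,4$ are at most $CR^{1-l}\kappa(x)$.
Moreover,
\begin{equation}\label{cap}
\int\big(\kappa^2+R^{-2}\kappa+1_{d\ge R}\,d^{-3}\big)=o(M),
\end{equation}
and the same holds for sums over uniformly separated points.
Since $\theta_i\theta_j+\bar\theta_i\bar\theta_j\le1$, we may bound the energies with weights $\theta_i\theta_j$ and $\bar\theta_i\bar\theta_j$ separately and add the results.

For the first of these we localize the linear programming bound of Cohn and Kumar~\cite{CK}.
We use the following theorem from the computer-assisted preprint~\cite{OAI}.
\emph{For each $\alpha>0$ there is a real radial Schwartz function $f_\alpha\le G_\alpha=e^{-\alpha|x|^2}$ with $\hat f_\alpha\ge0$, such that $f_\alpha=G_\alpha$ on $\Lambda\setminus0$ and $\hat f_\alpha$ vanishes at all nonzero reciprocal lattice vectors.}
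The admissible pairs $(\alpha,f_\alpha)$ form a closed set, so von Neumann's selection theorem lets us take $f_\alpha$ measurable in $\alpha$.

Let $\Theta(\alpha)=\sum_{q\ne0}G_\alpha(q)$.
Poisson summation on $\sqrt t\,\Lambda$ gives $\Theta(\alpha t)\ge\hat f_\alpha(0)/t-f_\alpha(0)$, with equality at $t=1$.
Hence $\hat f_\alpha(0)=-\alpha\Theta'(\alpha)$.
Since $V=\int G_\alpha\,d\lambda$ with $d\lambda=\alpha^{3/2}d\alpha/\Gamma(5/2)$, we obtain
\begin{equation}
\int\hat f_\alpha(0)\,d\lambda=5A_0=2P,\qquad\int f_\alpha(0)\,d\lambda=3A_0 .
\end{equation}
Choose a set $\mathcal A\subset[1,2]$ of positive measure on which $f_\alpha$ is bounded in Schwartz space, and put $f_{\rm rest}=\int_{\mathcal A^c}f_\alpha\,d\lambda$.
We have $\int f_\alpha^+d\lambda\le\min(V,3A_0)$ and $\|f_\alpha\|_1\le2\|f_\alpha^+\|_1$.
So $f_{\rm rest}$ is integrable and $\hat f_{\rm rest}(0)-\hat f_{\rm rest}(k)\le Ck^2$.
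There is thus a radial Schwartz function $f_{\rm low}$ with $0\le\hat f_{\rm low}\le\hat f_{\rm rest}$ and equality at $k=0$.

Set $f=f_{\rm low}+\int_{\mathcal A}f_\alpha\,d\lambda$, $\mathcal L\theta=2P\theta-f*\theta$, and $\nu=\sum_i\theta_i\delta_{x_i}-\theta$.
Define the nonnegative quantities
\begin{equation}
\mathcal I_1=\sum_{i\ne j}\theta_i\theta_j\int(G_\alpha-f_\alpha)(x_i-x_j)\,d\lambda,\qquad\mathcal I_2=(\nu,f*\nu).
\end{equation}
Replacing $f_{\rm rest}$ by $f_{\rm low}$ lowers the quadratic form of the measure $\nu+\theta$. Expanding that form gives
\begin{equation}\label{LP}
\sum_{i\ne j}\theta_i\theta_jV\ge\mathcal I_1+\mathcal I_2+2A_0\sum_i\theta_i^2+2P\Big(\sum_i\theta_i^2-\int\theta^2\Big)-2(\nu,\mathcal L\theta)-(\theta,\mathcal L\theta).
\end{equation}
The last term is $O(\|\nabla\theta\|_2^2)=o(M)$.
In the term before it, write $2P\mathcal L\theta=f*\mathcal L\theta+\mathcal L^2\theta$.
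By the Cauchy--Schwarz inequality the first part contributes at most $\mathcal I_2/2+o(M)$.
By Taylor's formula, $\mathcal L^2\theta$ is the convolution of $\nabla^4\theta$ with an integrable kernel.
Its integral and its sum over unmarked particles are $o(M)$ by Eq.~(\ref{cap}), and its sum over marked particles is $O(MR^{-4})$.

We claim that $M\le C(\mathcal I_1+\mathcal I_2)$.
Consider the particles $j$ within distance $2$ of $D$.
Call one \emph{crowded} if another particle lies within distance $1/2$ of it.
Each crowded particle contributes at least $32-3A_0>1$ to $\mathcal I_1$.
For $\alpha\in\mathcal A$ we have
\begin{equation}
\Delta_\alpha(j):=\sum_{i\ne j}\theta_iG_\alpha(x_i-x_j)-\Theta(\alpha)=\sum_{i\ne j}\theta_i(G_\alpha-f_\alpha)(x_i-x_j)+(f_\alpha*\nu)(x_j)+O(1/R).
\end{equation}
The uncrowded particles are separated, so the sum of $|(f_\alpha*\nu)(x_j)|^2$ over them is at most $C\|f_\alpha*\nu\|_{H^2}^2\le C(\nu,f_\alpha*\nu)$.
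Hence
\begin{equation}
\sum_{j\ \rm uncrowded}z_j\le C(\mathcal I_1+\mathcal I_2)+o(M),\qquad z_j=\int_{\mathcal A}\min\{1,\Delta_\alpha(j)^2\}\,d\lambda .
\end{equation}
Suppose that $z_j\to0$ and $R\to\infty$ along a sequence of configurations.
Along a subsequence, the Laplace transforms of the measures $\sum_{i\ne j}\theta_i\delta_{|x_i-x_j|^2}$ then converge to $\Theta$ on a set of positive measure.
By compactness and analyticity, these measures converge vaguely to that of the lattice.
So exactly six particles lie at distance $b+o(1)$ from $x_j$, and no others lie within $3b/2$.
If the same holds for those six, their mutual distances are at least $b-o(1)$, and they approach a regular hexagon.

It follows that there is $\varepsilon_0>0$ such that, for large $R$, every marked particle has a particle with $z_j\ge\varepsilon_0$ within distance $2$.
Only a bounded number of uncrowded marked particles can share the same $j$.
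This proves the claim, and Eq.~(\ref{LP}) becomes
\begin{equation}\label{core}
\frac12\sum_{i\ne j}\theta_i\theta_jV\ge A_0\sum_i\theta_i^2+P\Big(\int\bar\theta^2-\sum_i\bar\theta_i^2\Big)+cM-o(M).
\end{equation}
Here we used that the area and the particle number both equal $N$.

In the energy with weights $\bar\theta_i\bar\theta_j$ we keep only short bonds and insert Eq.~(\ref{B}).
For a triangle $T$, let $\bar\theta_T^2$ be the average of $\bar\theta^2$ over its vertices, let $\kappa_T$ and $d_T$ be the values at its center, and let $s_T=\dist(F_T,SO(2))$.
All bonds through $T$ with $|q|\le d_T/10$ are short, so the missing bonds contribute $O(\sum_T\bar\theta_T^2d_T^{-3})=o(M)$ to the lattice sums.
In the terms $V(q)$ we use $2\bar\theta_i\bar\theta_j=\bar\theta_i^2+\bar\theta_j^2-O(\kappa_i^2|q|^2)$.
In the terms with $V'$, and in the nearest-neighbor terms $B$, we use $|\bar\theta_i\bar\theta_j-\bar\theta_T^2|\le C|q|^2(\bar\theta_T\kappa_T+\kappa_T^2)$.
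Since $\sum_q|q|^{-3}$ converges,
\begin{equation}\label{outer}
\frac12\sum_{i\ne j}\bar\theta_i\bar\theta_jV\ge A_0\sum_i\bar\theta_i^2+\sum_T|T|\bar\theta_T^2\big[W(F_T)-P(\det F_T-1)\big]+{\sum}'\bar\theta_i\bar\theta_jB-C\sum_T\bar\theta_T\kappa_Ts_T-o(M).
\end{equation}

It remains to match the pressure terms.
On a triangle with edge vectors $e$, the mean of a smooth function $g$ equals its vertex average minus $\frac1{24}\sum_ee\cdot\nabla^2g\,e$, up to $O(\sup|\nabla^3g|)$.
In our case $\sum_ee\otimes e=\frac32b^2I+O(s_T)$, and $g=\bar\theta^2$ has $|\nabla^2g|\le C(\bar\theta_T\kappa_T+\kappa_T^2)$.
The Laplacian of $g$ integrates to zero on each tiled component of $\{d>2R\}$, because $g$ vanishes near its boundary.
The empty components contribute at least $|Y|$.
Therefore
\begin{equation}\label{area}
\int\bar\theta^2-\sum_i\bar\theta_i^2\ge|Y|+\sum_T|T|\bar\theta_T^2(\det F_T-1)-C\sum_T\bar\theta_T\kappa_Ts_T-o(M).
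\end{equation}
Combine Eqs.~(\ref{core})--(\ref{area}).
On the triangles with $\kappa_T\ne0$, Eq.~(\ref{coer}) gives $C\bar\theta_T\kappa_Ts_T\le|T|\bar\theta_T^2W(F_T)+C'\kappa_T^2$.
These triangles do not appear in Eq.~(\ref{classical}), so the lemma follows for large $R$. \hfill$\square$
\medskip

To account for zero-point motion, we introduce an auxiliary convex crystal.
Write each of $W(F)$, $V(Fq)$, and $|Fq|$ as its second-order Taylor polynomial at $F=I$ plus a remainder.
Multiply the remainder by a smooth radial cutoff that is $1$ for $|F-I|\le\eta$ and $0$ for $|F-I|\ge2\eta$.
The last two terms of Eq.~(\ref{ident}) then define a potential $U^*(u)$ on periodic displacements of zero mean.
It equals $U-NA_0$ when $|\nabla u|\le\eta$ everywhere.

By Eq.~(\ref{coer}), $B\ge0$, and Korn's inequality on the torus, the Hessian of $U^*$ at $u=0$ lies between $c(-\Delta)$ and $C(-\Delta)$, where $\Delta$ is the lattice Laplacian.
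At any other $u$ it differs from this by $O(\eta)(-\Delta)$, so the same bounds hold everywhere for small $\eta$.
Let $\psi^*=e^{S^*/h}$ be the ground state in the potential $U^*$, and let $Ne^*$ be its energy.
Then $0\le e^*\le Ch$ and
\begin{equation}\label{hess}
c(-\Delta)^{1/2}\le-\nabla^2S^*\le C .
\end{equation}
This is the comparison of Brascamp and Lieb~\cite{BL}.
After division by the ground state of a lower (upper) harmonic comparison potential, each factor in the Trotter product preserves log-concavity (log-convexity).

Let $u^*(t)$ be the stationary diffusion with drift $w^*=\nabla S^*$ and noise $\sqrt h\,d\mathcal B$, projected on fields of zero mean.
Its law at each time is $\psi^{*2}$, and $\E u^*=0$ by symmetry.
Differentiating the Schr\"odinger equation gives
\begin{equation}\label{newton}
dw_a^*=\partial_aU^*(u^*)\,dt+d(\text{martingale}).
\end{equation}
The Brascamp--Lieb inequality~\cite{BL} states that ${\rm Var}\,g\le\E(\nabla g,(\nabla^2\Phi)^{-1}\nabla g)$ for a density proportional to $e^{-\Phi}$ with $\Phi$ strictly convex.
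Together with Eq.~(\ref{hess}), the convergence of $\int d^2k/|k|$ at small $k$, and an integration by parts, it yields
\begin{equation}\label{moments}
\E|u_a^*|^2\le Ch,\qquad\E\Big|\sum_a\chi_aw_a^*\Big|^2\le Ch\sum_a\chi_a^2
\end{equation}
for any numbers $\chi_a$.
By Eq.~(\ref{hess}), each $\nabla u_T^*$ also has Gaussian tails of variance $Ch$.

Regard $U^*$ as a function of the matrices $F_T$, and define the stress $\sigma_T=|T|^{-1}\partial U^*/\partial F_T+p\operatorname{cof}F_T$.
The term with $p$ comes from $p(\det F-1)$ and exerts no force.
By hexagonal symmetry, $\E\sigma_T$ is a multiple of $I$ independent of $T$, and we choose $p$ so that it vanishes.
The first term has no constant part and $\E\nabla u^*=0$, so $|p|\le Ch$ and $\E|\sigma_T|^2\le Ch$.

The paths of $u^*$ have weight $\exp[-h^{-1}\int(|\dot u|^2/2+U^*)dt]$, with log-concave factors $\psi^*$ at both ends.
The Hessian of this action is at least $(c/h)(-\Delta)$, and the derivative of $\sigma$ with respect to $\nabla u$ is a bounded operator.
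Applying the Brascamp--Lieb inequality in discretized time and passing to the limit, we get
\begin{equation}\label{stress}
\E\Big|\int_0^\tau\sum_Tg_T(t):\sigma_T(t)\,dt\Big|^2\le Ch\int_0^\tau\sum_T|g_T(t)|^2dt
\end{equation}
for deterministic $g$.

The auxiliary crystal gives the upper bound
\begin{equation}\label{upper}
E\le N(A_0+e^*)+CNe^{-c/h}.
\end{equation}
To see this, use the trial function $\psi^*\prod_T\Upsilon(\nabla u_T)$, constant in the center of mass.
Here $\Upsilon$ is a radial log-concave $C^1$ cutoff, equal to $1$ below $\eta/2$ and to $0$ above $\eta$.
Its energy exceeds $N(A_0+e^*)$ by at most $Ch^2\sum_T\int|\nabla\Upsilon|^2\pi_T/\int\Upsilon^2\pi_T$, where $\pi_T$ is the density of $\nabla u_T$ when the factor of $T$ is omitted.
By Pr\'ekopa's theorem, $\pi_T$ and $\Upsilon^2\pi_T$ are uniformly log-concave with constant $c/h$.
The latter has zero mean by translation symmetry, so its maximum lies within $C\sqrt h$ of the origin.
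There $\Upsilon=1$, so this is also the maximum of $\pi_T$.
Hence $\pi_T$ has mass at most $Ce^{-c/h}$ beyond $\eta/2$, which proves Eq.~(\ref{upper}).

The central step is a local lower bound with the same constant $e^*$.
Let $10\le\ell\le\xi/10$, and let $\zeta_a=(1-\|a\|/\ell)_+$, where $\|a\|$ is the shell number of $a$.
Consider a weight with
\begin{equation}\label{weight}
c\zeta_a\le\omega_a\le C\zeta_a,\qquad|\omega_a-\omega_{a'}|\le C|a-a'|/\ell,
\end{equation}
where the constants are absolute.
Put $\chi_a=\omega_a^2$, and let $\chi_T$ be the average of $\chi$ over the vertices of $T$.
Every triangle of $K_\ell$ has an interior vertex, so $\chi_T\ge c\ell^{-2}$ and $|\nabla\chi_T|\le C\sqrt{\chi_T}/\ell$ there.
For positions $y_a$, $a\in K_\ell\cap\Lambda$, define
\begin{equation}
\mathcal E(y)=\sum_T\chi_T|T|\big[W(F_T)+p(\det F_T-1)\big]+{\sum}'\omega_a\omega_{a'}B,\qquad
\Gamma(y)=\ell^{-2}\min_{O,z}\sum_a|y_a-Oa-z|^2 .
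\end{equation}

\medskip
\noindent{\bf Lemma 2.} \emph{Let $\phi(y)$ be normalized and supported on configurations that are $(1+C\delta)$-bi-Lipschitz with $\dist(\nabla y,SO(2))\le C\delta$. Then, with constants independent of $\ell$,}
\begin{equation}\label{local}
\frac{h^2}2\sum_a\chi_a\|\nabla_a\phi\|^2+\langle\mathcal E\rangle_\phi\ge e^*\sum_a\chi_a+c\langle\Gamma\rangle_\phi-Ch .
\end{equation}

\emph{Proof.}
We use two inequalities for piecewise affine maps $g$ on $K_\ell$:
\begin{align}
\min_O\sum_T\chi_T|\nabla g_T-O|^2&\le C\sum_T\chi_T\dist^2(\nabla g_T,SO(2)),\label{rigid}\\
\ell^{-2}\sum_a|g_a|^2&\le C\sum_T\chi_T|\nabla g_T|^2\qquad\text{if }\sum_a\chi_ag_a=0 .\label{poinc}
\end{align}
Without weights, the first is the rigidity theorem of Friesecke, James, and M\"uller~\cite{FJM}, whose constant is scale invariant.
Our weight is comparable to a positive superposition of the indicators of $K_r$ with $\ell/2\le r\le\ell$.
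By the triangle inequality on $K_{\ell/2}$, the rotation for $K_{\ell/2}$ serves for all these $K_r$, and Eq.~(\ref{rigid}) follows.
Equation~(\ref{poinc}) follows from the inequality $\min_z\int|g-z|^2\le C\int\dist^2(x,\partial K_\ell)|\nabla g|^2$ of Ref.~\cite{BS}.

We first fix the orientation.
In complex notation, let $Z(y)=\sum_a\chi_a\overline{(a-a_0)}\,y_a/\sum_a\chi_a|a-a_0|^2$, where $a_0$ is the weighted mean of the sites.
By Eqs.~(\ref{rigid}) and (\ref{poinc}), $|Z|\ge1/2$ on the support of $\phi$, and so $|\nabla\arg Z|^2\le C\ell^{-4}$.
A quadratic partition of unity in $\arg Z$ with width $\sqrt h/\ell$ costs a kinetic energy of at most $Ch/\ell^2$.
After rotating each piece, we may assume $|\arg Z|\le C\sqrt h/\ell$.
By approximation we may also take $\phi$ real, smooth, and compactly supported.

We now view the energy as the cost of a controlled diffusion~\cite{Holland}.
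Let $\varrho$ be the mixture of $\phi^2$ with a Gaussian density of weight $\varepsilon_1$, where $\varepsilon_1\to0$ at the end.
Let $y(t)$ be the stationary solution of $dy=w\,dt+\sqrt h\,d\mathcal B$ with the Lipschitz drift $w=(h/2)\nabla\ln\varrho$.
By convexity of the Fisher information, $\frac12\sum_a\chi_a\E|w_a|^2$ is at most the kinetic term of Eq.~(\ref{local}), up to a term that vanishes with $\varepsilon_1$.

We drive $y$ and $u^*$ by the \emph{same} noise and put $v_a=y_a-a-u_a^*-z(t)$, with $z(t)$ fixed by $\sum_a\chi_av_a=0$.
The noise cancels, and $\dot v_a$ equals $w_a-w_a^*$ minus its weighted mean.
Define
\begin{equation}
\mathcal K=\sum_a\chi_a|\dot v_a|^2,\qquad\mathcal G=\sum_T\chi_T|\nabla v_T|^2,\qquad
\mathcal D=\sum_T\chi_T\dist^2(I+\nabla v_T,SO(2)),\qquad\mathcal U=\ell^{-2}\sum_{a\in K_\ell}|u_a^*|^2 .
\end{equation}
Minimizing over the weighted mean of $w-w^*$ gives
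\begin{equation}\label{kin}
\frac12\sum_a\chi_a|w_a|^2\ge\frac12\sum_a\chi_a|w_a^*|^2+\sum_a\chi_aw_a^*\cdot\dot v_a+\frac{\mathcal K}2-\frac{|\sum_a\chi_aw_a^*|^2}{2\sum_a\chi_a}.
\end{equation}
By Eq.~(\ref{moments}), the last term and $\mathcal U$ both have expectation $O(h)$.

The potential energy is not convex, since it is invariant under rotations.
Rigidity takes the place of convexity, as in John's uniqueness argument in elasticity~\cite{John72}.
Suppose first that $y$ lies in the support of $\phi$ and that $|\nabla u^*|\le\eta$ on $K_\ell$.
If $\Phi$ has bounded third derivatives and $|F^*-I|\le\eta$, then
\begin{equation}
\Phi(F^*+G)-\Phi(F^*)-\Phi'(F^*)G=\Phi(I+G)-\Phi(I)-\Phi'(I)G+O(\eta|G|^2)
\end{equation}
for all $G$.
We apply this to $W(F)$, $V(Fq)$, and $V'(|q|)|Fq|$, with $G=\nabla v$ or its average along a bond.
The four arguments stay away from the singularities of these functions.
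We may therefore use smooth extensions, whose third derivatives are $O(1)$ for $W$ and $O(|q|^{-5})$ for the other two.
Both $W$ and $B$ vanish to first order at $I$, and at $I+\nabla v$ they obey Eq.~(\ref{coer}) and $B\ge0$.
For a bond through $T$ we have $\omega_a\omega_{a'}\le C|q|^2\chi_T$.
Summation gives
\begin{equation}\label{pot}
\mathcal E(y)\ge\mathcal E^*+\sum_T|T|\,\sigma_T^\omega:\nabla v_T+c\mathcal D-C(\eta+|p|)\mathcal G .
\end{equation}
Here $\mathcal E^*$ is $\mathcal E$ formed with the cut-off functions and evaluated at $a+u_a^*$, and $\sigma_T^\omega=|T|^{-1}\partial\mathcal E^*/\partial F_T$.

Apply Eqs.~(\ref{rigid}) and (\ref{poinc}) to the map $a+v_a$.
They give a rotation $O$ with $\sum_T\chi_T|I+\nabla v_T-O|^2\le C\mathcal D$ and $\ell^2|Z(y)-O|^2\le C(\mathcal D+\mathcal U)$.
The bound on $\arg Z$ then implies $\ell^2|O-I|^2\le C(\mathcal D+\mathcal U+h)$, and hence $\mathcal G\le C(\mathcal D+\mathcal U+h)$.
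For small $\eta$ and $h$, the last two terms of Eq.~(\ref{pot}) are thus at least $c\mathcal G-C(\mathcal U+h)$.

The event excluded above has probability at most $\varepsilon_1+C\ell^2e^{-c/h}$.
Set $\mathcal E=0$ outside the support of $\phi$.
On this event the resulting inequality then fails by at most $C\ell^4[1+\sum_T(|\nabla y_T|^2+|\nabla u_T^*|^2)]$.
By the Cauchy--Schwarz inequality, the expected loss as $\varepsilon_1\to0$ is at most $C\ell^7e^{-c/h}$.
This is less than $h$ if $c_*$ and $h_0$ are small.

Add Eqs.~(\ref{kin}) and (\ref{pot}), take expectations, and average over $0\le t\le\tau$.
Lattice symmetry fixes the terms that do not contain $v$.
Indeed, $\sum_T|T|\chi_T=\sum_a\chi_a$, and
\begin{equation}
\sum_a\omega_a\omega_{a+q}=\sum_a\chi_a-\frac12\sum_a(\omega_{a+q}-\omega_a)^2=\sum_a\chi_a+O(|q|^2).
\end{equation}
A cut-off bond term has expectation $O(h|q|^{-5})$, and $\det F_T-1$ has expectation zero.
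These terms therefore add up to $e^*\sum_a\chi_a+O(h)$.

In the term $\sum_a\chi_aw_a^*\cdot\dot v_a$ we integrate by parts in time, using Eq.~(\ref{newton}).
The boundary terms disappear from the average as $\tau\to\infty$, since $v$ and $w^*$ have bounded second moments.
The terms linear in $v$ become
\begin{equation}\label{linear}
\sum_T|T|\big[\sigma_T^\omega:\nabla v_T-\sigma_T:\nabla(\chi v)_T\big].
\end{equation}
Let $v_T$ be the value of $v$ at a chosen interior vertex of $T$, where $\chi_a\ge c\chi_T$.
Then $\nabla(\chi v)_T=\chi_T\nabla v_T+v_T\otimes\nabla\chi_T+O(|\nabla\chi_T||\nabla v_T|)$.
For bonds through $T$ we have $|\omega_a\omega_{a'}-\chi_T|\le C|q|^2\sqrt{\chi_T}/\ell$, and hence $\E|\sigma_T^\omega-\chi_T\sigma_T|^2\le Ch\chi_T/\ell^2$.
There are $O(\ell^2)$ triangles.
So, for any $\varepsilon>0$, Eq.~(\ref{linear}) equals $-\sum_T|T|\,g_T\cdot j_T$ up to an expected error $\varepsilon\E\mathcal G+Ch/\varepsilon$, where
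\begin{equation}
g_T=\sqrt{\chi_T}\,v_T,\qquad j_T=\sigma_T\nabla\chi_T/\sqrt{\chi_T}.
\end{equation}

Extend $g$ and $j$ by zero, and treat the up and down triangles as two copies of $\Lambda$.
Expand in plane waves $k$ of the Brillouin zone and in orthonormal cosines on $[0,\tau]$, and put $\Omega_{kl}=k^2+(\pi l/\tau)^2+\ell^{-2}$.
Equations~(\ref{poinc}) and (\ref{stress}) give, respectively,
\begin{equation}
\sum_{l\ge0}\int\Omega_{kl}|\hat g_{kl}|^2d^2k\le C\int_0^\tau(\mathcal G+\mathcal K)\,dt,\qquad
\E|\hat j_{kl}|^2\le Ch\sum_T\frac{|\nabla\chi_T|^2}{\chi_T}\le Ch .
\end{equation}
In two dimensions $\sum_l\int\Omega_{kl}^{-1}d^2k\le C(\tau+\ell^2)$.
By the Cauchy--Schwarz inequality, the expected time average of $\sum_Tg_T\cdot j_T$ is therefore bounded by $\varepsilon$ times that of $\mathcal G+\mathcal K$, plus $Ch/\varepsilon$, once $\tau\ge\ell^2$.
For small fixed $\varepsilon$, the positive terms $c\mathcal G+\mathcal K/2$ absorb the errors proportional to $\varepsilon$ and leave a positive multiple of $\mathcal G$.
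Finally, $\Gamma\le C(\mathcal G+\mathcal U)$ by Eq.~(\ref{poinc}), which proves Eq.~(\ref{local}). \hfill$\square$
\medskip

We now apply the two lemmas to the exact ground state.
Let $t_i$ be $2\mu_i/\delta-1$ truncated to $[0,1]$, and define
\begin{equation}
\beta_i=\frac\pi2\,\frac{\xi^{2t_i}-1}{\xi^2-1},\qquad J_D=\prod_{i\in D}\sin\beta_i\prod_{i\notin D}\cos\beta_i .
\end{equation}
Then $\sum_DJ_D^2=1$, and Eq.~(\ref{mark}) holds wherever $J_D\ne0$.
From here on, averages include the random set $D$, with joint weight $J_D^2\psi^2$.
We have $\sum_D|\nabla J_D|^2=\sum_i|\nabla\beta_i|^2$, $|\nabla\beta_i|\le C(\sin\beta_i+\xi^{-2})\ln\xi$, and $\sum_DJ_D^2M=\sum_i\sin^2\beta_i$.
The standard localization formula thus gives
\begin{equation}\label{IMS}
\sum_D(J_D\psi,HJ_D\psi)\le E+C(h\ln\xi)^2\big(\langle M\rangle+N\xi^{-4}\big).
\end{equation}
Where $J_D\ne0$, the cyclically ordered neighbor lists of the unmarked particles are locally constant.
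We may therefore split $J_D\psi$ according to these lists at no cost.
In each piece the neighbor graph is fixed.

Let $\rho_i$ be the graph distance from $i$ to $D$.
It is comparable to $d_i$, because a step to the best-aligned neighbor reduces the distance to a given particle by a fixed amount.
Take $R_1=CR^2$ with $C$ large; we may assume $\xi\ge R_1$.
For particles with $\rho_i\ge R_1$, put $\ell(i)=\lfloor c_0\min(\rho_i,\xi)\rfloor$, where $c_0$ is a small absolute constant.
The graph ball of radius $\ell(i)$ about $i$ is then a chart that embeds in the torus.
All its triangles and all its bonds with $|q|>b$ occur in Eq.~(\ref{classical}).

Go through these particles in order of decreasing $\ell(i)$.
Accept a particle as a center, of radius $\ell_j=\ell(i)$, unless it lies within half the radius of an earlier center.
The balls of radius $\ell_j/2$ cover $\{\rho_i\ge R_1\}$, and those of radius $\ell_j/4$ are disjoint.
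Intersecting balls of radius $\ell_j$ have comparable radii, so their overlap is bounded.
Let $\zeta_j$ be the tent function of chart $j$, and put
\begin{equation}
\omega_j=\zeta_j\Big/\max\Big\{\tfrac12,\big(\textstyle\sum_l\zeta_l^2\big)^{1/2}\Big\}.
\end{equation}
These weights satisfy Eq.~(\ref{weight}).
Also $\sum_j\omega_j^2\le1$, with equality where $\rho_i\ge R_1$, which excludes at most $CM$ particles.
By counting areas, there are at most $CM$ centers in each dyadic range of $\rho$ below $\xi$, and at most $CN/\xi^2$ centers with $\rho\ge\xi$.
The number of charts is therefore at most $C(M\ln\xi+N/\xi^2)$.

In the sum $\sum_j\mathcal E_j$, each triangle and each bond has total weight at most one.
The coefficient of $p$ is the weighted area of the triangles minus the weighted number of particles, which equals $-|Y|+O(M)$.
Since $|p|\le Ch$, Lemma 1 gives $U\ge NA_0+cM+\sum_j\mathcal E_j$.

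Apply Lemma 2 to each chart, holding the other particles fixed.
(Periodicity in the center of mass is removed by an arbitrarily slow cutoff.)
The left side of Eq.~(\ref{IMS}) is then at least
\begin{equation}
N(A_0+e^*)+(c-Ch\ln\xi)\langle M\rangle+c\Big\langle\sum_j\Gamma_j\Big\rangle-ChN/\xi^2 .
\end{equation}
The extensive term cancels against Eq.~(\ref{upper}).
Since $h\ln\xi\le c_*$, a small choice of $c_*$ gives
\begin{equation}\label{master}
\langle M\rangle+\Big\langle\sum_j\Gamma_j\Big\rangle\le ChN/\xi^2 .
\end{equation}

The bounds on defects and on the Lindemann ratio follow directly.
Every defect is marked, which gives the upper bound in (a).
At most $Cr^2N_{\rm def}$ particles lie within distance $3r$ of a defect, which gives the probability in (b).
All but $C\xi^2M$ particles have $\rho_i\ge\xi$, and each of them lies in the inner half of a chart of the largest radius $\ell_*=\lfloor c_0\xi\rfloor$.
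For $r\le\ell_*/2$, we use the best rigid motion of that chart for every hexagon centered in its inner half.
The sum of $\gamma_r^2$ over all particles is then at most $C\xi^2(M+\sum_j\Gamma_j)$.
Equation~(\ref{master}) completes the proof of (b).

For the lower bound in (a), consider the stationary Feynman--Kac paths of $\psi$ on $|t|\le1$.
The distance from particle $1$ to the nearest other particle is a Lipschitz function of the configuration.
Its increments are therefore half the difference of a forward and a backward martingale~\cite{LZ}, each with quadratic variation $O(h)$.
We also have $E\le CN$.
By the Doob and Markov inequalities, the following three conditions then hold together with probability at least $1/2$.
Particle $1$ is regular at $t=0$.
It stays farther than $1/2$ from all others.
The quantities $|x_1(\pm1)-x_1(0)|$ and $\int\sum_{j\ne1}V(x_1-x_j)\,dt$ are at most $C$.

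Shift these paths by adding $(1-|t|)z$ to $x_1(t)$, with a fixed $z$ of length $1/4$.
The endpoints do not move.
The interaction of particle $1$ grows by a factor of at most $32$, and the Cameron--Martin factor is at least $e^{-C/h}$.
The shifted paths thus have probability at least $e^{-C'/h}$.
At $t=0$ they place particle $1$ closer than $b-\delta$ to another particle, so it is a defect.
This proves (a).

To find the peak of the structure factor, take $r=\ell_*/4$ and a smooth radial bump $g\ge0$ supported in the unit disk.
Put $\mathcal F(z,k)=\sum_xg((x-z)/r)e^{-ik\cdot x}$, where the sum runs over all particles and their images.
Fix a small $\varepsilon$.
By Eq.~(\ref{master}), on average at least $N/2$ particles lie in the inner half of a largest chart with $\Gamma_j\le\varepsilon$.
Let $z$ be within distance $1/2$ of such a particle, and let $k$ be within $\varepsilon/r$ of a shortest reciprocal vector of the fitted lattice.
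Then $|\mathcal F|\ge(c-C\sqrt\varepsilon)r^2$.
The integral of $\langle|\mathcal F|^2\rangle$ over $z$ and over the ring $\big||k|-k_L\big|\le1/r$ is therefore at least $cNr^2$.
Parseval's identity reads $\int\langle|\mathcal F|^2\rangle dz=r^4\sum_{k'}S(k')|\hat g(r(k-k'))|^2$, and hence
\begin{equation}\label{ring}
\sum_kS(k)\big(1+r\big||k|-k_L\big|\big)^{-5}\ge cN .
\end{equation}
The kernel of $(1+k^2)^{-2}$ is bounded and decays exponentially, so $\sum_kS(k)(1+k^2)^{-2}\le C(N+\langle U\rangle)\le CN$.
The terms of Eq.~(\ref{ring}) with $r\big||k|-k_L\big|>C_1$ thus add up to at most $CN/C_1$.
Taking $C_1$ large proves the first claim in (c).
The remaining ring contains at most $CN/\xi$ wave vectors, which proves the second.

For the condensate we use a quantitative form of the argument of Penrose and Onsager~\cite{PO}.
With $X'=(x_2,\dots,x_N)$,
\begin{equation}
\frac{n_0}n=\frac1N\int dX'\Big(\int\psi(x,X')\,dx\Big)^2 .
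\end{equation}
Let $Y(X')$ be the set of positions $x$ at which an added particle is regular.
Each neighbor of such an $x$ is a defect of $X'$, since otherwise $X'$ would have a particle within $0.7b$ of $x$.
Removing one particle from any configuration creates at most $C$ defects.
Hence $|Y(X')|\le C[1+N_{\rm def}(x_1,X')]$ for every $x_1$.
Applying the Cauchy--Schwarz inequality separately on $Y(X')$ and on its complement gives
\begin{equation}
\frac{n_0}n\le\frac2N\big(\langle|Y(X')|\rangle+\langle N_{\rm def}\rangle\big)\le\frac{C}{N}\big(1+\langle N_{\rm def}\rangle\big)\le\frac C{\xi^2},
\end{equation}
which is (d).

The roton energy is bounded by Feynman's trial state $\sum_ie^{ik_*\cdot x_i}\psi$~\cite{Feynman}.
It has momentum $k_*\ne0$ and excitation energy $h^2k_*^2/2S(k_*)\le Ch^2/\xi$.
This proves (e) and completes the proof of the theorem.

Table~\ref{tab} lists the results in the two regimes of $\xi$.
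By the lower bound in (a), the condition $\langle N_{\rm def}\rangle\le1$ requires $nr_0^2\ge c(\ln N)^{4/3}$.
The density needed to expel defects from the whole sample in this sense is thus determined up to a constant factor.
The proof uses the convergence of $\sum_q|q|^2V(q)$, so it does not cover dipoles.

\begin{table}[h]
\begin{tabular}{l|c|c}
\hline
 & $nr_0^2\ge C(\ln N)^{4/3}$ & $N\to\infty$ at fixed large $nr_0^2$\\
\hline\hline
defects & none, with probability $\ge1-Ch$ & fraction between $e^{-C/h}$ and $e^{-c/h}$\\
range of $\langle\gamma_r^2\rangle\le Ch$ & $r\le c\sqrt N$ & $r\le e^{c/h}$\\
width of the ring carrying weight $cN$ & $\le C/\sqrt N$ & $\le e^{-c/h}$\\
$n_0/n$ & $\le C/N$ & $\le e^{-c/h}$\\
roton energy in units of $\hbar^2n/m$ & $\le C/\sqrt N$ & $\le e^{-c/h}$\\
\hline
\end{tabular}
\caption{Bounds for the exact ground state, with $h=(nr_0^2)^{-3/4}$.}
\label{tab}
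\end{table}

In conclusion, the ground state of dense quadrupolar bosons is a triangular crystal over exponentially many lattice periods.
Vacancies, dislocations, and any supersolid condensate can be present only in exponentially small amounts.
The constants have not been evaluated, so the theorem says nothing about the critical density found in Ref.~\cite{AKSFL}.
It also stops short of a macroscopic Bragg peak and of $n_0=0$ in the limit $N\to\infty$ at fixed density.
Reaching that limit by the present method would require a comparison crystal that itself contains the rare defects of part (a).

\end{document}
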